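\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{The null condition is necessary and sufficient for one-dimensional conservation laws with multiple characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we determine which analytic symmetrizable systems of conservation laws in one space dimension have global classical solutions for all small localized data. The characteristic speeds may have any multiplicities, may cross, and need not be differentiable. The criterion is a null condition: every eigenspace at the constant state is tangent to a manifold of traveling waves of the same dimension. If it holds, small solutions are global and resolve into traveling waves. If it fails, the shortest lifespan for data of size $\eps$ has exact order $\eps^{-p}$ for an explicit integer $p$, and the data with global classical solutions are nowhere dense. For such systems, this removes strict hyperbolicity from the dichotomy of Li, Zhou and Kong. It also gives the converse of Zha's global existence theorem for variational wave systems. The main step is the construction of a genuinely nonlinear simple wave issuing from a multiple characteristic. For systems with an analytic convex entropy, we further prove that global solutions of any size which stay regular and localized resolve into traveling waves, with no null condition.\\
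\emph{keywords}: One-dimensional quasilinear waves; null condition; multiple characteristics; global existence; shock formation.\\
\emph{2020 MSC}: 35L65; 35L72; 35B44; 35B40.
\end{abstract}

\section{Introduction and main results}

In \cite{Zha}, building on the semilinear theorem of Luli, Yang and Yu \cite{LYY}, Zha proved that one-dimensional systems of quasilinear wave equations with a null condition have global, asymptotically free solutions for small data. Null conditions go back to Klainerman \cite{Kl} and Christodoulou \cite{Ch} in three space dimensions and to Alinhac \cite{Al} in two. In all these theorems they are sufficient conditions. Our aim is to find the exact condition in one dimension.

For strictly hyperbolic first order systems the answer is classical. After the blowup theorems of John \cite{John} and Liu \cite{Liu}, Li, Zhou and Kong \cite{LZK1,LZK2} showed that all small decaying data have global classical solutions if and only if the system is weakly linearly degenerate, and they found the sharp lifespan in the opposite case. Zhou \cite{Zhou} weakened the assumptions on the data, and Kong and Yang \cite{KY} proved convergence to traveling waves. The theory extends to characteristics of constant multiplicity \cite{LK,Wang}. For conservation laws, however, a multiple characteristic of constant multiplicity is always linearly degenerate \cite{Boi}.

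A characteristic which is multiple at the constant state usually splits nearby. This happens for systems of wave equations, for elastic waves along an acoustic axis, and in magnetohydrodynamics. The eigenvectors may then be discontinuous, and the method of characteristics is not available; see Cha and Shao \cite{CS}. The question of shock formation without strict hyperbolicity or genuine nonlinearity goes back to Majda \cite{Majda}. An, Chen and Yin \cite{ACY1,ACY2} treated isotropic elasticity and magnetohydrodynamics, with the shock forming in the fastest family, which is simple. Anderson, Chaturvedi and Graham \cite{ACG} proved that shock formation is stable near a given genuinely nonlinear simple wave. To our knowledge, no necessary and sufficient condition was known for general systems with variable multiplicities.

We consider the Cauchy problem
\begin{align}\label{sys}
u_t+f(u)_x=0,\qquad u(0,x)=u_0(x).
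\end{align}
Here $u$ takes values in a convex open set $\Omega\subset\R^n$ containing $0$, and $f$ is smooth with $f(0)=0$. We write $A=Df$ and always assume that the system is \emph{symmetrizable}: there is a smooth positive definite symmetric matrix $S(u)$ such that $S(u)A(u)$ is symmetric. This holds for strictly hyperbolic systems, and for systems with an entropy $\mathcal H$ such that $S=D^2\mathcal H>0$.

Let $\lambda_1<\dots<\lambda_m$ be the distinct eigenvalues of $A(0)$, with eigenspaces $E_j$ of dimension $d_j$ and spectral projections $\Pi_j$. A function $\phi(x-\lambda_jt)$ vanishing at infinity solves the system exactly when
\begin{align}\label{tw}
f(\phi)=\lambda_j\phi.
\end{align}
By the implicit function theorem, for small $v\in E_j$ there is a unique small $\Gamma_j(v)\in\R^n$ such that
\begin{align}\label{LS}
\Pi_j\Gamma_j(v)=v,\qquad g_j(v):=f(\Gamma_j(v))-\lambda_j\Gamma_j(v)\in E_j.
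\end{align}
We have $\Gamma_j(v)=v+O(|v|^2)$ and $g_j(v)=O(|v|^2)$. We say that the system satisfies the \emph{null condition} if, near the origin,
\begin{align}\label{null}
g_j\equiv0,\qquad j=1,\dots,m.
\end{align}
Equivalently, for each $j$ the small solutions of \eqref{tw} form a manifold of dimension $d_j$. Let $p_j+1$ be the order of vanishing of $g_j$ at $0$, and set
\begin{align}
p=\min_j p_j\in\{1,2,\dots,\infty\}.
\end{align}
For analytic $f$, the null condition says that $p=\infty$.

We measure the data in the spaces $X^k$ with norms
\begin{align}
\|\phi\|_{X^k}=\sum_{i\in\mathbb Z}\|\phi\|_{H^k(i,i+1)}.
\end{align}
The space $X^2$ contains $W^{3,1}$, and also $\langle x\rangle^{-\sigma}H^2$ for every $\sigma>1/2$, where $\langle x\rangle=(1+x^2)^{1/2}$. All data and solutions take values in $\Omega$. Solutions belong to $C_tH^2\cap C^1_tH^1$, so they are classical. We write $T(u_0)$ for the lifespan, and
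\begin{align}
T_\eps=\inf\{T(u_0):\ \|u_0\|_{X^2}\le\eps\}.
\end{align}
The main result of the paper is the following dichotomy.

\begin{thm}\label{main}
Let $f$ be real analytic near the origin. There are constants $\eps_0,C>0$ such that the following holds for $0<\eps\le\eps_0$.

{\rm(i)} Suppose that the null condition holds. If $\|u_0\|_{X^2}\le\eps$, then the solution of \eqref{sys} is global and $\|u(t)\|_{X^2}\le C\eps$. Moreover, there are $\phi_j\in X^2$ with $f(\phi_j)=\lambda_j\phi_j$ such that
\begin{align}\label{scat}
\lim_{t\to+\infty}\Big\|u(t)-\sum_{j=1}^m\phi_j(\cdot-\lambda_jt)\Big\|_{X^1}=0.
\end{align}

{\rm(ii)} Suppose that the null condition fails. Then
\begin{align}\label{life}
C^{-1}\eps^{-p}\le T_\eps\le C\eps^{-p}.
\end{align}
The upper bound is realized by smooth data supported in $[-1,1]$, of size $O(\eps)$ in every $C^k$, for which $u$ remains $O(\eps)$ while $\|u_x(t)\|_{L^\infty}$ blows up. Furthermore, the set of all data, of any size, with $T(u_0)=\infty$ is nowhere dense in $X^2$.
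\end{thm}

The central point in part (ii) is Lemma \ref{key}. The leading part of $g_j$ turns out to be the gradient of a homogeneous polynomial $W$. We choose a direction in which $|W|$ is maximal on the unit sphere. The second order condition at the maximum has two consequences: a simple eigenvalue splits off in that direction, and the singular differential equation for its rarefaction curve has no resonance. Hence a smooth rarefaction curve reaches the constant state, whatever the multiplicity. For part (i) we do not separate the eigenvalues inside a group. We separate only the groups, and estimate each by local energies in strips moving with speed $\lambda_j$.

\begin{rem}
When $d_j=1$, the condition $g_j\equiv0$ is the weak linear degeneracy of \cite{LZK1}. Analyticity is used in Theorem \ref{main} only to know that a nonzero $g_j$ vanishes to finite order. For smooth $f$, part {\rm(i)} holds as stated and part {\rm(ii)} holds whenever $p<\infty$. We do not decide the smooth case in which all $g_j$ vanish to infinite order but \eqref{null} fails.
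\end{rem}

We now return to wave systems. Let $\partial_\xi=\partial_t+\partial_x$ and $\partial_\eta=\partial_t-\partial_x$. Let $L(a,b)=a\cdot b+O(|a|^3+|b|^3)$ be analytic near the origin of $\R^d\times\R^d$. The Euler--Lagrange system of $L(\varphi_\xi,\varphi_\eta)$ is
\begin{align}\label{EL}
(L_{ab}+L_{ba})\varphi_{\xi\eta}+L_{aa}\varphi_{\xi\xi}+L_{bb}\varphi_{\eta\eta}=0.
\end{align}
We consider it for $(\varphi_\xi,\varphi_\eta)$ in a fixed small neighborhood of the origin. The null condition of \cite{Zha} reads $L_{aa}=O(|b|)$, $L_{bb}=O(|a|)$, which is the same as
\begin{align}\label{nullL}
L(a,0)\equiv0,\qquad L(0,b)\equiv0.
\end{align}
As in \cite{Zha}, we take $(\varphi,\varphi_t)|_{t=0}$ in $\mathcal X=\langle x\rangle^{-1-\delta}(H^3\times H^2)$, where $\delta>0$.

\begin{cor}\label{wave}
All sufficiently small data in $\mathcal X$ give global classical solutions of \eqref{EL} if and only if \eqref{nullL} holds. If \eqref{nullL} fails, let $p+2$ be the lowest degree occurring in the Taylor series of $L(a,0)$ and $L(0,b)$. Then the shortest lifespan for data of size $\eps$ has exact order $\eps^{-p}$, and the data with global solutions are nowhere dense in $\mathcal X$.
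\end{cor}

\begin{rem}
The results of \cite{Zha} and \cite{LZK1,LZK2} also cover systems that are not in conservation form. With multiple characteristics, necessity is false in that generality. For example, the system $\varphi^1_{\xi\eta}=0$, $\varphi^2_{\xi\eta}=\varphi^1_\xi\varphi^2_{\xi\xi}$ violates the null condition of \cite{Zha}. Its small solutions are nevertheless global, because the second equation is linear in $\varphi^2$.
\end{rem}

When the null condition fails, some global solutions may survive, for instance traveling waves coming from zeros of $g_j$. Our second theorem describes all global solutions that obey the pointwise bounds which \cite{Zha} derives from the null condition. It needs neither smallness nor the null condition.

\begin{thm}\label{res}
Suppose that $f$ is analytic in $\Omega$ and that the system has an analytic entropy $\mathcal H$ with $D^2\mathcal H>0$. Let $u$ be a global solution with values in a compact subset of $\Omega$ such that, for some $C_0,\delta>0$,
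\begin{align}\label{loc}
|u(t,x)|+|u_x(t,x)|\le C_0\sum_{j=1}^m\langle x-\lambda_jt\rangle^{-1-\delta},\qquad t\ge0,\ x\in\R.
\end{align}
Then there are Lipschitz functions $\phi_j$ with $f(\phi_j)=\lambda_j\phi_j$ such that
\begin{align}\label{conv}
\lim_{t\to+\infty}\Big\|u(t)-\sum_{j=1}^m\phi_j(\cdot-\lambda_jt)\Big\|_{L^1\cap L^\infty}=0.
\end{align}
If $0$ is an isolated zero of every $g_j$, then $u\equiv0$.
\end{thm}

Section \ref{pre} collects the tools and constructs the rarefaction curve. Theorem \ref{main} and Corollary \ref{wave} are proved in Section \ref{pf1}, and Theorem \ref{res} in Section \ref{pf2}.

\section{Preliminaries}\label{pre}

We begin with the local theory.

\begin{Lemma}\label{local}
For $u_0\in H^2$, the problem \eqref{sys} has a unique maximal solution, with the following properties.

{\rm(a)} If the solution stays in a compact subset of $\Omega$ and is bounded in $H^2$, then it is global. If $u_0\in C_c^\infty$, the solution is smooth, and it has compact support on compact time intervals.

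{\rm(b)} If $T<T(u_0)$, then all data close to $u_0$ in $H^2$ have lifespan greater than $T$, and their solutions depend continuously on the data in $C([0,T];H^2)$.

{\rm(c)} Let $u,\widetilde u$ be solutions on $[0,T]$ whose data agree for $x\ge x_1$. If the eigenvalues of $A(\widetilde u)$ on the line $x=x_1+ct$ are at most $c$, then $u=\widetilde u$ for $x\ge x_1+ct$.
\end{Lemma}
\begin{proof}
For existence, uniqueness, (a) and (b), see Kato \cite{Kato} and \cite[Chapter 2]{Majda}. For (c), the difference $q=u-\widetilde u$ satisfies
\[
\big(q^TS(\widetilde u)q\big)_t+\big(q^TS(\widetilde u)A(\widetilde u)q\big)_x=O(|q|^2).
\]
Integrate over $x\ge x_1+ct$. The boundary term $q^TS(A-c)q$ is nonpositive, and Gronwall's inequality applies.
\end{proof}

The next lemma is a block form of John's decomposition of waves \cite{John}.

\begin{Lemma}\label{block}
Let $v_t+A(v)v_x=0$ be a smooth symmetrizable system, not necessarily conservative. Divide the spectrum of $A(v_*)$ into disjoint groups. For $v$ near $v_*$, let $P_j(v)$ be the corresponding spectral projections, of rank $n_j$. There are isomorphisms $K_j(v):\R^{n_j}\to\operatorname{Ran}P_j(v_*)$, smooth in $v$, such that with $R_j=P_jK_j$ and $R=(R_1,R_2,\dots)$,
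\[
\mathcal A:=R^{-1}AR=\operatorname{diag}(A_1,A_2,\dots),\qquad A_j^T=A_j.
\]
For a smooth solution, $w=R(v)^{-1}v_x$ satisfies
\begin{align}\label{john}
w_t+(\mathcal Aw)_x=Q(\mathcal Aw,w),
\end{align}
where $Q$ is an antisymmetric bilinear map depending smoothly on $v$. In particular, $Q(\mathcal Aw,w)=Q((\mathcal A-c)w,w)$ for every scalar $c$.
\end{Lemma}
\begin{proof}
The $P_j(v)$ are smooth, and their ranges are orthogonal for $S(v)$. Apply $P_j(v)$ to a basis of $\operatorname{Ran}P_j(v_*)$ and orthonormalize for $S(v)$. This gives $R_j$. Since $R^TSR=I$, the matrix $\mathcal A=R^TSAR$ is symmetric. Finally, $v_x=Rw$ and $v_t=-R\mathcal Aw$ imply $(Rw)_t+(R\mathcal Aw)_x=0$. This is \eqref{john} with
\[
Q(a,b)=R^{-1}\big(DR[Ra]\,b-DR[Rb]\,a\big).\qedhere
\]
\end{proof}

For functions on $[0,T]\times\R$ we use the norms
\begin{align}
\|Y\|_{(j)}=\sum_{i\in\mathbb Z}\sup_{0\le t\le T}\|Y(t)\|_{L^2(I_{j,i}(t))},\qquad I_{j,i}(t)=[i,i+1]+\lambda_jt.
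\end{align}
Note that $\|Y(t)\|_{X^0}\le2\|Y\|_{(j)}$. Waves with different speeds interact only briefly. This is the mechanism of \cite{LYY} and of Tartar's earlier $L^1$ estimate (see \cite{BS}). We use it in the following form.

\begin{Lemma}\label{bil}
If $l\ne k$, then, with $C$ independent of $T$,
\[
\int_0^T\big\||V||Y|\big\|_{X^0}\,dt\le C\|(V,V_x)\|_{(l)}\|Y\|_{(k)}.
\]
\end{Lemma}
\begin{proof}
The integrand is at most
$2\sum\|V\|_{L^\infty(I_{l,i'}(t))}\|Y\|_{L^2(I_{k,i}(t))}$,
where the sum runs over the pairs $(i,i')$ for which the two intervals meet. A given pair meets during a time interval of length at most $2/|\lambda_k-\lambda_l|$. We conclude by the Sobolev inequality on a unit interval.
\end{proof}

Differentiation of \eqref{LS} gives an identity used in both halves of the proof:
\begin{align}\label{dLS}
\big(A(\Gamma_j(v))-\lambda_j\big)D\Gamma_j(v)=Dg_j(v).
\end{align}
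We can now prove the lemma on which the necessity of the null condition rests. Rarefaction curves at an umbilic point of a $2\times2$ system with nondegenerate quadratic flux were classified by Schaeffer and Shearer \cite{SS}. Here the multiplicity and the degree are arbitrary, and no nondegeneracy is assumed.

\begin{Lemma}\label{key}
Suppose that $p_j<\infty$. There are a sign $\pm$ and a $C^\infty$ curve $U:[0,\sigma_0]\to\Omega$ with $U(0)=0$ and $U'\neq0$ such that
\begin{align}\label{curve}
A(U(\sigma))U'(\sigma)=(\lambda_j\pm\sigma^{p_j})U'(\sigma).
\end{align}
For $0<\sigma\le\sigma_0$, the eigenvalue $\lambda_j\pm\sigma^{p_j}$ of $A(U(\sigma))$ is simple.
\end{Lemma}
\begin{proof}
We drop the index $j$, so that $p$ means $p_j$ in this proof. After a linear change of unknowns, $S(0)=I$. Then $A(0)$ is symmetric, and $N=(A(0)-\lambda)|_{E^\perp}$ is invertible.

\emph{Step 1: the direction.} Let $G\ne0$ be the homogeneous part of $g$ of degree $p+1$. By \eqref{dLS}, the map $D\Gamma(v)^TS(\Gamma(v))Dg(v)$ is symmetric on $E$. Its lowest order part is $DG(v)$, which is therefore symmetric. Thus $G=\nabla W$ for a nonzero homogeneous polynomial $W$ of degree $p+2$.

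Let $e$ maximize $|W|$ on the unit sphere of $E$. Put $\alpha=(p+2)W(e)\ne0$ and $E'=E\cap e^\perp$. The Lagrange multiplier rule and Euler's identity give
\[
G(e)=\alpha e,\qquad DG(e)e=\nu_0e,\qquad\nu_0:=(p+1)\alpha.
\]
Hence $DG(e)$ preserves $E'$. Call its restriction $K$. Since $W/\alpha$ attains its maximum on the sphere at $e$, the second order condition gives
\begin{align}\label{second}
K/\alpha\le I\quad\text{on }E'.
\end{align}
In particular $\nu_0$ is a simple eigenvalue of $DG(e)$.

\emph{Step 2: the eigenvector.} Write $u=\Gamma(v)+z$ with $v\in E$ and $z\in E^\perp$, and set $\Psi(v,z)=f(u)-\lambda u$. Then $\Psi(v,0)=g(v)$ and $D_z\Psi(0,0)=N$. We introduce singular coordinates by
\[
v=\sigma(e+\theta),\qquad z=\sigma^{p+1}\zeta,\qquad \theta\in E',\ \zeta\in E^\perp.
\]
By Taylor's formula, $D_v\Psi=\sigma^pM(\sigma,\theta,\zeta)$, where $M$ is smooth across $\sigma=0$ and $M(0,\theta,\zeta)=DG(e+\theta)$. Let $a\in E'$ and $b\in E^\perp$. The vector
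\begin{align}\label{evec}
r=D\Gamma(v)(e+a)+\sigma^pb
\end{align}
is an eigenvector of $A(u)$ with eigenvalue $\lambda+\sigma^p\nu$ provided that
\begin{align}\label{eig}
M(e+a)+D_z\Psi\,b=\nu\big(D\Gamma(v)(e+a)+\sigma^pb\big).
\end{align}
At $\sigma=0$ this becomes
\begin{align}\label{eig0}
DG(e+\theta)(e+a)+Nb=\nu(e+a).
\end{align}
For $\theta=0$, equation \eqref{eig0} has the solution $(a,b,\nu)=(0,0,\nu_0)$. The linearization there is
\[
(\dot a,\dot b,\dot\nu)\longmapsto(K-\nu_0)\dot a+N\dot b-\dot\nu e,
\]
which is invertible. So \eqref{eig} defines $a,b,\nu$ as smooth functions of $(\sigma,\theta,\zeta)$ near the origin.

On $\sigma=0$, equation \eqref{eig0} shows that $b=0$ and that $a$ depends only on $\theta$. By homogeneity, $D^2G(e)[\theta,e]=pK\theta$. Linearizing \eqref{eig0} in $\theta$, we find
\begin{align}\label{alin}
a(0,\theta,\zeta)=p(\nu_0-K)^{-1}K\theta+O(|\theta|^2).
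\end{align}

\emph{Step 3: the curve.} Let $U(\sigma)=\Gamma(\sigma(e+\theta(\sigma)))+\sigma^{p+1}\zeta(\sigma)$. Then $U'$ is the eigenvector \eqref{evec} if
\begin{align}\label{fuchs}
\sigma\theta'=a-\theta,\qquad\sigma\zeta'=b-(p+1)\zeta.
\end{align}
Consider the smooth autonomous system
\[
\dot\sigma=\sigma,\qquad\dot\theta=a-\theta,\qquad\dot\zeta=b-(p+1)\zeta.
\]
The origin is an equilibrium, and the linearization is block triangular. By \eqref{alin}, its eigenvalues are $1$, the number $-(p+1)$ on $E^\perp$, and the numbers
\[
\frac{pk}{p+1-k}-1=\frac{(p+1)(k-1)}{p+1-k},\qquad k\in\operatorname{spec}(K/\alpha).
\]
By \eqref{second}, all of these except the first are nonpositive.

The unstable manifold theorem, which allows eigenvalues with zero real part \cite{Kel}, therefore gives a $C^\infty$ invariant curve through the origin, tangent to the eigenvector with eigenvalue $1$. This eigenvector has a nonzero $\sigma$ component. Hence the curve is a graph $(\theta(\sigma),\zeta(\sigma))$, and it solves \eqref{fuchs}. We obtain $U(0)=0$, $U'(0)=e$ and
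\[
A(U)U'=(\lambda+\sigma^p\nu(\sigma))U',\qquad \nu(0)=\nu_0\ne0.
\]

\emph{Step 4: simplicity.} Along the curve, and with $d=\dim E$,
\[
\sigma^{-pd}\det\big(A(U)-\lambda-\sigma^p\nu\big)=\det\big(M-\nu D\Gamma,\ D_z\Psi-\sigma^p\nu\big),
\]
since $(v,z)\mapsto u$ has Jacobian $1$. The right side is a polynomial in $\nu$ with coefficients smooth in $\sigma$. At $\sigma=0$ it equals $\det(DG(e)-\nu)\det N$, which has the simple root $\nu_0$. So $\nu(\sigma)$ is a simple root for small $\sigma$. Taking $\sigma|\nu(\sigma)|^{1/p}$ as a new parameter gives \eqref{curve}.
\end{proof}

The last lemma is needed only for Theorem \ref{res}.

\begin{Lemma}\label{loj}
Let $\Phi$ be analytic in $\Omega$ with $\Phi(0)=0$, and let $\mathcal K\subset\Omega$ be compact. There are $\vartheta\in(0,1)$ and $\delta_0,C>0$ such that, if $u\in\mathcal K$ and $|\Phi(u)|\le\delta_0$, then
\[
|\Phi(u)|\le C|\nabla\Phi(u)|^{1+\vartheta},\qquad|\Phi(u)|\le C|u||\nabla\Phi(u)|.
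\]
\end{Lemma}
\begin{proof}
Near each zero of $\Phi$, the first estimate is the gradient inequality of \L ojasiewicz \cite{Loj}. Near the origin, the second is the inequality of Bochnak and \L ojasiewicz \cite{BL}. Near any other zero it follows from the first. Now cover $\mathcal K\cap\{\Phi=0\}$ by finitely many such neighborhoods.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pf1}

The first three subsections prove part (i) and the lower bound in \eqref{life} together. Under the null condition, every power whose exponent contains $p$ is read as zero. The blowup statements are proved afterwards.

\subsection{Normalized coordinates}

We use the analogue of the normalized coordinates of \cite{LZK1}. Put
\begin{align}\label{theta}
u=\Theta(v)=\sum_{j=1}^m\Gamma_j(v_j),\qquad v_j=\Pi_jv.
\end{align}
Since $D\Theta(0)=I$, this is a change of unknowns near $0$. The system becomes $v_t+\widetilde A(v)v_x=0$, where $\widetilde A=D\Theta^{-1}A(\Theta)D\Theta$ has the symmetrizer $D\Theta^TS(\Theta)D\Theta$. By \eqref{dLS},
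\begin{align}\label{struct}
(\widetilde A(v)-\lambda_k)|_{E_k}=D\Theta(v)^{-1}Dg_k(v)=O(|v|^p)\qquad\text{for }v\in E_k.
\end{align}
Apply Lemma \ref{block} to $\widetilde A$ at $v_*=0$, with groups $\{\lambda_1\},\dots,\{\lambda_m\}$. We claim that
\begin{align}\label{struct2}
A_k(v)-\lambda_k=O(|v|^p),\qquad R_k(v)-K_k(v)=O(|v|^p)\qquad\text{for }v\in E_k.
\end{align}
Indeed, $K_k$ takes values in $E_k$, so $(\widetilde A-\lambda_k)K_k=O(|v|^p)$ by \eqref{struct}. Applying $P_k$ gives $R_k(A_k-\lambda_k)=O(|v|^p)$. Applying $I-P_k$ gives the second estimate, because $\widetilde A-\lambda_k$ is uniformly invertible on the range of $I-P_k$.

Let $w=R^{-1}v_x=(w_1,\dots,w_m)$. From $v_t=-R\mathcal Aw$ and \eqref{john},
\begin{align}
(\partial_t+\lambda_j\partial_x)v_j&=\Pi_jR(\lambda_j-\mathcal A)w,\label{veq}\\
(\partial_t+A_j\partial_x)w_j&=Q_j(\mathcal Aw,w)-DA_j[Rw]\,w_j.\label{weq}
\end{align}
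With $V_j=(v_j,w_j)$, $V=(V_1,\dots,V_m)$ and the symmetric matrices $B_j=\operatorname{diag}(0,A_j-\lambda_j)$, we write these equations as
\begin{align}\label{Veq}
\partial_tV_j+(\lambda_j+B_j)\partial_xV_j=F_j(V).
\end{align}

\begin{Lemma}\label{point}
Let $\beta_k=\sum_{l\ne k}|V_l|+|V|^p$. For small $V$ and all $j,k$,
\[
|B_k|+|\partial_xB_k|+|D_{V_k}F_j(V)|\le C\beta_k.
\]
\end{Lemma}
\begin{proof}
Since $\partial_xA_k=DA_k[Rw]$, the three quantities are smooth functions of $V$. It suffices to show that they are $O(|V|^p)$ on the subspace $\mathcal V_k$ where $V_l=0$ for all $l\neq k$. We now work on $\mathcal V_k$.

The bound for $B_k$ is in \eqref{struct2}. That bound also shows that derivatives of $A_k$ along $E_k$ are $O(|v|^{p-1})$. Since $Rw=K_kw_k+O(|V|^{p+1})$ and $K_kw_k\in E_k$, we get $DA_k[Rw]=O(|V|^p)$.

The right side of \eqref{veq} equals $\Pi_jR_k(\lambda_j-A_k)w_k$. It is $O(|V|^{p+1})$, by the first estimate in \eqref{struct2} if $j=k$ and by the second if $j\ne k$. In \eqref{weq} we have $Q(\mathcal Aw,w)=Q((\mathcal A-\lambda_k)w,w)=O(|V|^{p+2})$. The last term of \eqref{weq} vanishes if $j\ne k$ and is $O(|V|^{p+1})$ if $j=k$. Thus $F_j=O(|V|^{p+1})$ on $\mathcal V_k$, and its tangential derivative $D_{V_k}F_j$ is $O(|V|^p)$ there.
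\end{proof}

\subsection{Energy estimates}

Assume first that $u_0\in C_c^\infty$ and $\|u_0\|_{X^2}\le\eps$. Set
\[
Y_j=(V_j,\partial_xV_j),\qquad\mathcal E(T)=\sum_j\|Y_j\|_{(j)},\qquad H=\sum_k\beta_k|Y_k|.
\]
By compact support, $\mathcal E$ is continuous in $T$, and $\mathcal E(0)\le C\eps$. As long as $\mathcal E(T)$ is small, we have $\|V(t)\|_{L^\infty}+\|u(t)\|_{X^2}\le C\mathcal E(T)$ for $t\le T$.

Since $F_j(V)=\sum_k\int_0^1D_{V_k}F_j(sV)V_k\,ds$, Lemma \ref{point} gives
\begin{align}\label{FH}
|F_j|+|\partial_xF_j|+\big(|B_j|+|\partial_xB_j|\big)|Y_j|\le CH.
\end{align}
Equation \eqref{Veq} and its $x$ derivative then imply
\[
\big|\partial_tY_j+(\lambda_j+B_j)\partial_xY_j\big|\le CH,
\]
where $B_j$ acts on both components of $Y_j$.

Take $\varrho\in C_c^\infty(-1,2)$ equal to $1$ on $[0,1]$, and let $\varrho_i=\varrho(x-\lambda_jt-i)$. The commutator of $\varrho_i$ with $\partial_t+(\lambda_j+B_j)\partial_x$ is $O(|B_j|)$. The symmetry of $B_j$ and \eqref{FH} therefore yield
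\[
\frac d{dt}\|\varrho_iY_j\|_{L^2}^2\le C\|\varrho_iY_j\|_{L^2}\|H\|_{L^2(\operatorname{supp}\varrho_i)}.
\]
We integrate the resulting inequality for $\|\varrho_iY_j\|_{L^2}$, take the supremum in $t$, and then sum over $i$ and $j$. This gives
\begin{align}\label{en1}
\mathcal E(T)\le C\eps+C\int_0^T\|H\|_{X^0}\,dt.
\end{align}
Lemma \ref{bil} controls the terms $|V_l||Y_k|$, $l\ne k$, in $H$. For the remaining terms we use the $L^\infty$ bound on $V$. Hence
\begin{align}\label{en2}
\int_0^T\|H\|_{X^0}\,dt\le C\mathcal E(T)^2+CT\mathcal E(T)^{p+1}.
\end{align}

\subsection{Existence and asymptotic behavior}

By \eqref{en1} and \eqref{en2}, there is $C_1$ with $\mathcal E(0)\le C_1\eps$ and
\[
\mathcal E(T)\le C_1\eps+C_1\mathcal E(T)\big(\mathcal E(T)+T\mathcal E(T)^p\big).
\]
Thus the bound $\mathcal E(T)\le4C_1\eps$ improves to $\mathcal E(T)\le2C_1\eps$ whenever
\[
4C_1^2\eps+C_1T(4C_1\eps)^p\le\tfrac12.
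\]
For small $\eps$, this holds for every $T$ under the null condition, and for $T\le c\eps^{-p}$ otherwise. By continuity and Lemma \ref{local}(a), the solution exists for these times, with $\mathcal E(T)\le2C_1\eps$.

For general $u_0$, choose $C_c^\infty$ data of norm at most $\eps$ converging to $u_0$ in $X^2$. By Lemma \ref{local}(b) and Fatou's lemma, the same bound holds for all the above $T$ that are smaller than $T(u_0)$. Lemma \ref{local}(a) then gives the same existence time. This proves global existence in (i) and the lower bound in \eqref{life}.

Under the null condition, \eqref{FH} and \eqref{en2} show that the right side of \eqref{veq} belongs to $L^1(0,\infty;X^1)$. Translations are uniformly bounded on $X^1$. So $v_j(t,\cdot+\lambda_jt)$ converges in $X^1$ to a function $\psi_j$ with values in $E_j$, and $\|\psi_j\|_{X^2}\le C\eps$ by lower semicontinuity. Put $\phi_j=\Gamma_j(\psi_j)$. Then $f(\phi_j)=\lambda_j\phi_j$ by \eqref{null}, and \eqref{scat} follows from \eqref{theta}. Part (i) is proved.

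\subsection{Blowup}

Fix $j$ with $p_j<\infty$ and let $U$ be the curve of Lemma \ref{key}. Let $\chi(s)=\exp(-1/(1-s^2))$ for $|s|<1$ and $\chi(s)=0$ otherwise. For small $\eps$ put
\[
U_\eps(s)=U(\eps\chi(s)),\qquad c(s)=\lambda_j\pm\eps^{p_j}\chi(s)^{p_j}.
\]
The function $U_\eps$ is smooth, is supported in $[-1,1]$, and has size $O(\eps)$ in every $C^k$. Define the simple wave $\bar u$ by
\begin{align}\label{simple}
\bar u(t,s+tc(s))=U_\eps(s),\qquad0\le t<T_*:=\frac1{\max(-c')}=\frac{\eps^{-p_j}}{\max|(\chi^{p_j})'|}.
\end{align}
Then $\bar u_t+c\bar u_x=0$ and $\bar u_x=U_\eps'(s)/(1+tc'(s))$. By \eqref{curve}, $\bar u$ is the solution of \eqref{sys} with datum $U_\eps$. It is supported in $|x-\lambda_jt|\le1$.

Let $s_*$ be a minimum point of $c'$. Then $\chi(s_*)>0$ and $\chi'(s_*)\ne0$. So $\bar u_x$ blows up along the line issuing from $s_*$ as $t\uparrow T_*$, while $\bar u=O(\eps)$. Choosing $j$ with $p_j=p$ and replacing $\eps$ by a fixed multiple of it proves the upper bound in \eqref{life}.

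\subsection{Stability of the blowup}

Fix $j$ and $\eps$ as in \eqref{simple}. We show that the blowup of $\bar u$ survives perturbation. As in \cite{John,ACG}, we follow the inverse density of the characteristics. For smooth perturbations, stability is proved in \cite{ACG} for strictly hyperbolic systems, with the remark that only the shocking eigenvalue needs to be simple. We need a localized $H^2$ statement in which the other eigenvalues may cross, and we prove it by energy estimates.

\begin{Lemma}\label{stab}
There are $\tau\in(0,T_*)$, a compact interval $I\subset\operatorname{supp}\bar u(t_0)$, where $t_0=T_*-\tau$, and $\kappa'>0$ with the following property. No solution $u$ on $[t_0,t_0+2\tau]$ satisfies $\|u(t_0)-\bar u(t_0)\|_{H^2(I)}<\kappa'$.
\end{Lemma}
\begin{proof}
By Lemma \ref{local}(a), (b), it suffices to exclude smooth solutions.

\emph{Step 1: the equations.} By Lemma \ref{key}, $c(s_*)$ is a simple eigenvalue of $A(u_*)$, where $u_*=U_\eps(s_*)$. It continues to a smooth simple eigenvalue $\mu(u)$. Apply Lemma \ref{block} on a small closed ball $\mathcal U$ centered at $u_*$, with three groups: the eigenvalues below $\mu$, the eigenvalue $\mu$, and those above $\mu$. The first and last groups may be empty. Write
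\[
\mathcal A=\operatorname{diag}(A_-,\mu,A_+),\qquad w=R^{-1}u_x=(z_-,w_0,z_+).
\]
On $\mathcal U$ we have $\pm(A_\pm-\mu)\ge c_0>0$, and the eigenvalues of $A$ lie in some interval $(-\Lambda,\Lambda)$. Set
\[
z=(z_-,z_+),\quad M=\operatorname{diag}(A_-,A_+)-\mu,\quad\mathcal L=\partial_t+\mu(u)\partial_x,\quad Z=\mathcal Lz.
\]
The vector $(\mathcal A-\mu)w$ does not involve $w_0$. Hence, where $u\in\mathcal U$, the system and \eqref{john} give
\begin{align}\label{char}
\mathcal Lu=O(|z|),\qquad(\mathcal L+\mu_x)w_0=O(|w||z|),\qquad\mathcal Lz+Mz_x=\mathcal B(w,z),
\end{align}
where $\mathcal B$ is bilinear with coefficients smooth in $u$.

Apply $\mathcal L$ to the last equation. Using $\mathcal Lz_x=Z_x-\mu_xz_x$ and $Mz_x=\mathcal B(w,z)-Z$, we get
\[
\mathcal LZ+MZ_x=(\mathcal L+\mu_x)\mathcal B(w,z)-\mu_xZ-(\mathcal LM)z_x.
\]
By \eqref{char}, both $(\mathcal L+\mu_x)w$ and $z_x$ are $O(|Z|+|w||z|)$, and $\mathcal L$ applied to a smooth function of $u$ is $O(|z|)$. Since $|z|\le|w|$, it follows that
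\begin{align}\label{Zeq}
\mathcal LZ+MZ_x=O\big(|w|(|Z|+|z|^2)\big).
\end{align}
The point is that no term quadratic in $w_0$ remains. Let $e_\pm=|z_\pm|^2+|Z_\pm|^2$ and $e=e_-+e_+$. Where $|z|\le1$, equations \eqref{char} and \eqref{Zeq} imply
\begin{align}\label{flux0}
\partial_te_\pm+\partial_x\big(z_\pm^TA_\pm z_\pm+Z_\pm^TA_\pm Z_\pm\big)\le C|w|e.
\end{align}

\emph{Step 2: the flux through characteristics.} For $\tau$ to be chosen, let $x_0=s_*+t_0c(s_*)$ and
\[
\mathcal T=\{t_0\le t\le t_0+2\tau,\ |x-x_0|\le5\Lambda\tau-\Lambda(t-t_0)\}.
\]
Let $I$ be the base of this trapezoid. Suppose that, for some $t_1$ and some $\kappa\le1$,
\begin{align}\label{boot}
u\in\mathcal U,\quad|z|\le\kappa\qquad\text{on }\mathcal T_1=\mathcal T\cap\{t\le t_1\}.
\end{align}
Then $\mathcal T_1$ is foliated by the integral curves $x=X(t,y)$ of $\mathcal L$ with $X(t_0,y)=y\in I$, each followed until it leaves $\mathcal T_1$. Let $\mathcal F(y)=\int e(t,X(t,y))\,dt$ along such a curve.

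Integrate \eqref{flux0} for $e_+$ over the part of $\mathcal T_1$ to the left of the curve, and for $e_-$ over the part to its right, up to the time at which the curve ends. The top and lateral boundary terms are nonnegative. The flux through the curve is at least $c_0\int e_\pm\,dt$. Therefore
\begin{align}\label{flux}
\sup_{y\in I}\mathcal F(y)\le C_*\int_Ie(t_0,x)\,dx+C_*\iint_{\mathcal T_1}|w|e\,dxdt,
\end{align}
where $C_*$ depends only on the system and $\mathcal U$.

\emph{Step 3: the choice of $\tau$.} The function $c'$ is analytic and nonconstant on $(-1,1)$, so it attains its negative minimum at finitely many points. Hence $s\mapsto s+T_*c(s)$ is a homeomorphism of $\R$. It follows that the interval $\{s:s+t_0c(s)\in I\}$ shrinks to $s_*$ as $\tau\to0$. So the total variation of $\bar u(t_0)$ on $I$ tends to $0$.

Denote the quantities associated with $\bar u$ by bars. We fix $\tau$ so small that $\bar u(t_0,I)$ lies in the interior of $\mathcal U$, that $c(s)=\mu(U_\eps(s))$ on the above interval, and that
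\begin{align}\label{TV}
C_*\int_I|\bar w_0(t_0,y)|\,dy\le\tfrac14.
\end{align}
Then $\bar z(t_0)=0$ on $I$. Let $\gamma(u)$ be the derivative of $\mu$ along the column of $R$ belonging to $\mu$. At $(t_0,x_0)$ we have
\begin{align}\label{slope}
\gamma(\bar u)\bar w_0=\partial_x\mu(\bar u)=\frac{c'(s_*)}{1+t_0c'(s_*)}=-\frac1\tau.
\end{align}

\emph{Step 4: the contradiction.} From now on constants may depend on $\tau$ and $\bar u$. Suppose that $u$ is a smooth solution on $[t_0,t_0+2\tau]$ with $\|u(t_0)-\bar u(t_0)\|_{H^2(I)}<\kappa'\le\kappa$. By \eqref{char},
\[
\|z(t_0)\|_{H^1(I)}+\|Z(t_0)\|_{L^2(I)}\le C\kappa'.
\]
Put $\rho=\partial_yX$ and $\omega=\rho w_0$. Since $\mathcal L\rho=\mu_x\rho$ and $\rho=1$ at $t=t_0$, we have $\rho>0$. Under \eqref{boot}, equations \eqref{char} give
\[
\mathcal Lu=O(\kappa),\qquad\mathcal L\omega=O\big(\kappa(|\omega|+\rho)\big),\qquad\mathcal L\rho=\gamma(u)\omega+O(\kappa\rho).
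\]
By Gronwall's inequality, along the curve issuing from $y$,
\begin{align}\label{ode}
\begin{gathered}
u=\bar u(t_0,y)+O(\kappa),\qquad\omega=\bar w_0(t_0,y)+O(\kappa),\\
\rho=1+(t-t_0)\big(\gamma(\bar u)\bar w_0\big)(t_0,y)+O(\kappa).
\end{gathered}
\end{align}
Fix $\kappa$ so small that $u$ stays in the interior of $\mathcal U$, that the error in the formula for $\rho$ is at most $1/2$, and that $C_*\int_I\sup_t(\rho|w|)\,dy\le1/2$. The last requirement can be met by \eqref{TV}, since $\rho|w|\le|\omega|+\kappa\rho$.

As $dx=\rho\,dy$, the last term in \eqref{flux} is now at most $\frac12\sup\mathcal F$. Hence $\sup\mathcal F\le C\kappa'^2$. Integrating $\mathcal Lz=Z$, we get
\[
|z(t,X(t,y))|\le|z(t_0,y)|+\big(2\tau\mathcal F(y)\big)^{1/2}\le C\kappa'\le\kappa/2
\]
if $\kappa'$ is small. This improves \eqref{boot}. By continuity, \eqref{boot} and \eqref{ode} hold on all of $\mathcal T$.

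The curve issuing from $x_0$ has speed less than $\Lambda$, so it stays in $\mathcal T$ until time $t_0+2\tau$. At that time \eqref{slope} and \eqref{ode} give $\rho\le-1/2$. This contradicts $\rho>0$.
\end{proof}

\subsection{Generic blowup}

The blowup of $\bar u$ is not affected by what the data do far to the left.

\begin{Lemma}\label{half}
Let $\ell=3+(\lambda_m-\lambda_j)T_*$. If $u_0\in H^2$ and $\|u_0-U_\eps\|_{H^2(-\ell,\infty)}$ is small enough, depending on $\eps$, then $T(u_0)\le2T_*$.
\end{Lemma}
\begin{proof}
Suppose that $T(u_0)>2T_*$. Choose $\widetilde u_0$ equal to $u_0$ on $(-\ell,\infty)$ and close to $U_\eps$ in $H^2(\R)$. By Lemma \ref{local}(b), its solution $\widetilde u$ is close to $\bar u$ in $C([0,t_0];H^2)$.

For $t\le T_*$, the line $x=-\ell+(\lambda_m+1/T_*)t$ lies in $x\le\lambda_jt-2$, where $\bar u=0$. So the eigenvalues of $A(\widetilde u)$ on this line are less than $\lambda_m+1/T_*$. By Lemma \ref{local}(c), $u(t_0)=\widetilde u(t_0)$ on $I$. This contradicts Lemma \ref{stab}.
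\end{proof}

Let $\phi\in C_c^\infty$ take values in $\Omega$ and vanish for $x\ge x_1$. By Lemma \ref{half} and translation invariance,
\[
\phi+U_\eps(\cdot-x_1-\ell)
\]
is an interior point of $\{u_0\in X^2:T(u_0)<\infty\}$. Its distance from $\phi$ in $X^2$ is at most $C\eps$, however large $\ell$ is. Since $C_c^\infty$ is dense in $X^2$, the data with global solutions are nowhere dense. This finishes the proof of Theorem \ref{main}.

\subsection{Wave systems}

We now prove Corollary \ref{wave}. With $a=\varphi_\xi$ and $b=\varphi_\eta$, equation \eqref{EL} and the identity $a_\eta=b_\xi$ form a system \eqref{sys} with
\[
u=(a-b,\ L_a+L_b),\qquad f=(-a-b,\ L_a-L_b).
\]
The map $(a,b)\mapsto u$ is analytic and invertible near $0$. The energy
\[
\mathcal H=\tfrac12(a+b)\cdot(L_a+L_b)-L=\tfrac14|u|^2+O(|u|^3)
\]
is an entropy with positive definite Hessian near $0$. The eigenvalues at $0$ are $\lambda_1=-1$ and $\lambda_2=1$, and $E_1$ is the diagonal of $\R^d\times\R^d$.

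We have $f+u=2(-b,L_a)$. So the image of $\Gamma_1$ is given by $b=-L_a(a,b)$, and $a$ is a coordinate on it. Since
\[
L_a(a,b)=L_a(a,0)+b+O\big(|b|(|a|+|b|)\big),
\]
the quantities $|g_1|$, $|b|$ and $|L_a(a,0)|$ are comparable there. Thus $p_1+2$ is the order of vanishing of $L(a,0)$. Likewise $p_2+2$ is that of $L(0,b)$. In particular \eqref{null} is equivalent to \eqref{nullL}. Data of size $\eps$ in $\mathcal X$ give $\|u_0\|_{X^2}\le C\eps$, so the existence statements follow from Theorem \ref{main}.

Suppose that \eqref{nullL} fails. After the reflection $x\mapsto-x$, if necessary, $p_2=p$. We take $j=m=2$ in Lemma \ref{half}, so that $\ell=3$ does not depend on $\eps$. The datum $U_\eps$ corresponds to $(\varphi_x,\varphi_t)=(h_\eps,k_\eps)$, supported in $[-1,1]$ and of size $O(\eps)$ in every $C^k$. Let $\varrho$ be smooth, with $\varrho=0$ for $x\le-4$ and $\varrho=1$ for $x\ge-3$. The data
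\begin{align}\label{wavedata}
\varphi(0,x)=-\varrho(x)\int_x^\infty h_\eps(s)\,ds,\qquad\varphi_t(0,x)=k_\eps(x)
\end{align}
are supported in $[-4,1]$ and have size $O(\eps)$ in $\mathcal X$. They give $u_0=U_\eps$ on $(-3,\infty)$, so their lifespan is at most $C\eps^{-p}$.

Finally, given any $C_c^\infty$ data, add a fixed translate of \eqref{wavedata} lying to the right of their support. By Lemma \ref{half}, the sum is an interior point in $\mathcal X$ of the set of data with finite lifespan. Letting $\eps\to0$ proves the last assertion of the corollary.

\section{Proof of Theorem \ref{res}}\label{pf2}

\subsection{A monotonicity formula}

Let $\mathcal Q$ be the entropy flux, so that $D\mathcal Q=D\mathcal H\,Df$, and let $S=D^2\mathcal H$. We may assume that $\mathcal H$, $\nabla\mathcal H$ and $\mathcal Q$ vanish at $0$. Fix $j$ and pass to the frame moving with speed $\lambda_j$. The system becomes
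\begin{align}\label{frame}
u_t+y_x=0,\qquad y=f(u)-\lambda_ju.
\end{align}
We use Godunov's flux potential \cite{God},
\[
\Phi(u)=\nabla\mathcal H(u)\cdot y-\big(\mathcal Q(u)-\lambda_j\mathcal H(u)\big).
\]
It satisfies $\nabla\Phi=Sy$ and $\Phi=O(|u|^2)$. Hence $\Phi(u)_t=-y^TSy_x$, that is,
\begin{align}\label{mor}
\Phi(u)_t+\tfrac12\big(y^TSy\big)_x=\tfrac12\,y^TS(u)_x\,y.
\end{align}
The flux in \eqref{mor} is nonnegative, and it vanishes exactly on the states satisfying \eqref{tw}.

Let $h(x)=\langle x\rangle^{-1-\delta}$ and $J(t)=[-\kappa t,\kappa t]$, where $0<2\kappa\le|\lambda_k-\lambda_j|$ for all $k\ne j$. By \eqref{loc}, $|u|+|u_x|\le Ch$ on $J(t)$. We absorb the right side of \eqref{mor} with a bounded weight of the type used in \cite{Al,Zha}. Set
\[
\omega(x)=\exp\Big(K\int_{-\infty}^xh\Big),\qquad\mathcal M(t)=\int_{J(t)}\omega\,\Phi(u)\,dx,\qquad\mathcal D(t)=\int_{J(t)}h|y|^2\,dx.
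\]
Both $\mathcal M$ and $\mathcal D$ are bounded. We have $\omega'=Kh\omega$ and $|S(u)_x|\le Ch$, and the terms at the endpoints of $J(t)$ are $O(h(\kappa t)^2)$. For $K$ large, \eqref{mor} therefore gives
\begin{align}\label{mono}
\mathcal M'(t)\ge\mathcal D(t)-Ct^{-2-2\delta},\qquad t\ge1.
\end{align}
In particular $\mathcal D$ is integrable, so $\mathcal D(t_k)\to0$ along some sequence $t_k\to\infty$.

\subsection{Convergence}

We adapt the argument of \L ojasiewicz \cite{Loj} for gradient flows. Let $\vartheta,\delta_0$ be given by Lemma \ref{loj} for a compact set containing the values of $u$. For $a>0$ put $\beta=(1+a\vartheta)/2$ and $r=\beta/(1-\beta)$. Fix $a$ so small that
\begin{align}\label{expo}
1<r\le1+2\delta,\qquad(1+\delta)\Big(1-\frac a{1-\beta}\Big)>1.
\end{align}
We claim that for large $t$,
\begin{align}\label{MD}
|\mathcal M(t)|\le C\mathcal D(t)^\beta.
\end{align}

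Integrating $\Phi(u)_x=y^TSu_x$ from an endpoint of $J(t)$, we find
\[
\sup_{J(t)}|\Phi(u)|\le Ct^{-2-2\delta}+C\mathcal D(t)^{1/2}.
\]
So there is $\delta_1>0$ such that $|\Phi(u)|\le\delta_0$ on $J(t)$ whenever $t$ is large and $\mathcal D(t)\le\delta_1$. If $\mathcal D(t)>\delta_1$, then \eqref{MD} holds because $\mathcal M$ is bounded. Otherwise both inequalities of Lemma \ref{loj} apply, and they give
\[
|\Phi(u)|\le C\big(h|y|\big)^{1-a}|y|^{a(1+\vartheta)}=C\big(h|y|^2\big)^\beta h^{1-a-\beta}.
\]
Now \eqref{MD} follows from H\"older's inequality, since $h^{1-a/(1-\beta)}$ is integrable by \eqref{expo}.

By \eqref{MD}, $\mathcal M(t_k)\to0$. Integrating \eqref{mono} from $t$ to $t_k$ and letting $k\to\infty$, we obtain
\[
\mathcal R(t):=t^{-r}+\int_t^\infty\mathcal D\,ds\le C\mathcal D(t)^\beta+Ct^{-r}.
\]
Since $-\mathcal R'=\mathcal D+rt^{-r-1}$ and $(r+1)\beta=r$, this implies $\mathcal R\le C(-\mathcal R')^\beta$. Integration of this differential inequality gives $\mathcal R(t)\le Ct^{-r}$. Hence $\int_T^{2T}\mathcal D^{1/2}dt\le CT^{(1-r)/2}$ for large $T$. Since $r>1$, summation over dyadic $T$ yields
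\begin{align}\label{L1}
\int_1^\infty\mathcal D(t)^{1/2}\,dt<\infty.
\end{align}

Let $\psi\in C_c^\infty(\R)$. For large $t$, \eqref{frame} gives
\[
\Big|\frac d{dt}\int u\psi\,dx\Big|=\Big|\int y\psi'\,dx\Big|\le C_\psi\mathcal D(t)^{1/2}.
\]
By \eqref{L1}, $u(t)$ converges in distributions in the moving frame. Since $u(t)$ is uniformly bounded and uniformly Lipschitz, it converges locally uniformly to a Lipschitz function $\phi_j$ with $|\phi_j|\le Ch$. From $\mathcal D(t_k)\to0$ we get $f(\phi_j)=\lambda_j\phi_j$.

We do this for every $j$ and return to the original frame. For fixed $\ell$, the difference in \eqref{conv} tends to zero uniformly on each set $|x-\lambda_jt|\le\ell$. Outside these sets its $L^1\cap L^\infty$ norm is $O(\ell^{-\delta})$ by \eqref{loc}. This proves \eqref{conv}.

Suppose finally that $0$ is an isolated zero of every $g_j$. Then $0$ is an isolated solution of \eqref{tw}. Each $\phi_j$ is continuous and tends to $0$ at infinity, so $\phi_j\equiv0$. Hence $\int\mathcal H(u(t))\,dx\to0$. This integral is conserved, and $\mathcal H(u)>0$ for $u\ne0$. Therefore $u\equiv0$, and Theorem \ref{res} is proved.

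\end{document}
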